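# MULTIPLE SCATTERING OF POLARISED LIGHT IN A HALF-SPACE: THE BACKSCATTERING CONE IN CLOSED FORM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cone of enhanced backscattering from a semi-infinite medium is governed by a vector Schwarzschild-Milne equation at non-zero transverse wavevector $Q$. For Rayleigh scatterers at normal incidence, Amic, Luck and Nieuwenhuizen reduced this equation to a $9\times9$ linear system, to be solved numerically for each $Q$. We obtain the solution in closed form, for every direction of incidence and every polarisation, in terms of five scalar $H$-functions. The same formula holds for absorbing and depolarising dipoles, where it also involves one $2\times2$ $H$-matrix. For an arbitrary phase matrix of finite degree, we show that the azimuthal harmonics, which are all coupled by $Q$, decouple exactly up to an explicit correction of finite rank. For dipoles, internal reflections are included through a series of explicit integrals, which converges for any index mismatch. Its leading term is evaluated for a small mismatch.

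## 1. INTRODUCTION

Light reflected by a thick disordered sample shows a narrow interference peak around the backward direction [1]. When the mean free path $\ell$ is large compared with the wavelength, the peak is described by radiative transfer theory (RTT) [2]. One has to solve a Schwarzschild-Milne (SM) equation for an intensity modulated along the surface, with reduced wavevector $Q$. This modulation destroys the axial symmetry on which the classical half-space solutions rest.

For scalar waves the Wiener-Hopf method solves the problem with isotropic scattering [3], and it has been extended to anisotropic scattering [4]. For electromagnetic waves, Mishchenko [5] derived the reciprocity relations, and Ozrin [6] applied the Wiener-Hopf method to Rayleigh scatterers.

The most complete analytical result known to us is due to Amic, Luck and Nieuwenhuizen [7]. It concerns normal incidence on non-absorbing Rayleigh scatterers, without index mismatch. The cone is then described by five functions, of which $\gamma_{33}(Q)$ and $\gamma_{44}(Q)$ were found explicitly. The other three, which contain the triangular top of the cone, require the solution of a $9\times9$ linear system. Its symbolic solution ran to thousands of terms, and so it was solved numerically. Later studies of the polarisation opposition effect [8, 9] rest on the same system.

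Other work on the vector problem has used the numerical solution of non-linear integral equations [10], approximate algebraic reductions [11] or, for atoms with degenerate levels, the method of images [12]. Internal reflections were treated analytically in ref. [7] in the limit of a large index mismatch.

The aim of this paper is to solve the $Q$-dependent problem explicitly. Section 2 deals with a general phase matrix and leads to the decoupling formula (2.14). Section 3 gives the complete solution (3.8)–(3.12) for dipole scatterers at any incidence, including absorption and depolarisation. For Rayleigh scattering it yields the three missing functions in the closed form (3.21). Section 4 deals with an arbitrary index mismatch, and section 5 is a short discussion.

The tools have precedents. Rotating the kernel to the direction of a complex wavevector is used in refs. [7, 12] and is the basis of the method of rotated reference frames [13]. The removal of spurious poles by rank-one rational factors is classical in matrix factorisation [14]. What we add is that the rotation is a power of a single Blaschke factor, so that its whole effect on the half-space problem can be computed explicitly.

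## 2. GENERALITIES

### 2.1. General formalism

The medium fills the half-space $\tau=z/\ell>0$, where $\ell$ is the extinction mean free path. There is no index mismatch until section 4.

Radiation travelling along the unit vector $n$ is described by its coherency matrix $I(n)$. This is a $3\times3$ matrix obeying $I=\Pi_nI\Pi_n$, with $\Pi_n=1-nn^T$, and it is equivalent to the four Stokes parameters. Matrices carry the scalar product $\langle X,X'\rangle={\rm tr}\,X^\dagger X'$. Fields $I(n)$ carry the same product, averaged over directions with the measure $dn/4\pi$.

For a field varying as $e^{iQx/\ell}$, the RTT equation is

$$(n_z\partial_\tau+1+iQn_x)\,I=\mathcal P I. \tag{2.1}$$

We take $Q>0$. Quantities at $Q=0$ are understood as limits. The scattering operator is assumed to have the form

$$\mathcal P=Y\Omega Y^\dagger,\qquad \|Y\|\le1,\quad\|\Omega\|\le1. \tag{2.2}$$

Here $\Omega$ acts on a finite-dimensional unitary representation $V$ of the rotation group, and $Y$ maps $X\in V$ to a field $Y_nX$. Both commute with rotations. This covers every isotropic medium whose phase matrix has a finite expansion in generalised spherical functions and amplifies no mode. In that case $V$ is the span of the harmonics involved and $Y$ is the inclusion.

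### 2.2. Schwarzschild-Milne equation

Let $X(\tau)=\Omega Y^\dagger I$, and set

$$p_n=\frac{1+iQn_x}{|n_z|}.$$

For a beam $I_a$ entering along $n'$, integration of eq. (2.1) along rays gives the SM equation

$$AX=\Omega Y_{n'}^\dagger I_a\,e^{-p_{n'}\tau},\qquad A=1-\Omega\,\mathbf K. \tag{2.3}$$

The operator $\mathbf K$ is a convolution restricted to $\tau>0$. Its symbol, for the Laplace transform $\int e^{-p\tau}d\tau$, is

$$K(p)=Y^\dagger\,\frac1{1+pn_z+iQn_x}\,Y. \tag{2.4}$$

For imaginary $p$ the denominator has modulus greater than 1 for almost all $n$, so that $\|K(p)\|<1$. Moreover $K$ is continuous and vanishes at infinity. Hence

$$\vartheta=\sup_{p\in i\mathbb R}\|K(p)\|<1, \tag{2.5}$$

and $A$ is invertible on $L^2(\mathbb R_+;V)$.

Let $R(p,p')X$ be the Laplace transform at $p$ of $A^{-1}(e^{-p'\tau}X)$, for ${\rm Re}\,p>0$ and ${\rm Re}\,p'>0$. The bistatic matrix, for an incoming direction $n'$ and an outgoing direction $n$, is

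$$\gamma(Q;n,n')=Y_n\,\Gamma(p_n,p_{n'})\,Y_{n'}^\dagger,\qquad \Gamma=R\,\Omega. \tag{2.6}$$

Its single-scattering part $\gamma^{SS}$ is obtained by replacing $R$ with $1/(p+p')$.

### 2.3. Enhanced backscattering cone

Let a beam enter along $n_a$, with $\mu_a=n_{a,z}$ and polarisation vector $e_a$. The polarisation $e_b$ is detected close to the direction $-n_a$. We take the $x$-axis along the projection of $(k_a+k_b)\ell$ onto the surface, and let $Q$ be the length of that projection.

To leading order in $1/k\ell$, the vector $k_a+k_b$ is orthogonal to $n_a$. The normal component of $(k_a+k_b)\ell$ is therefore $-Qn_{a,x}/\mu_a$. The resulting depth-dependent phases are those carried by $p_{n_a}$ and $p_{-n_a}$.

Reciprocity turns the crossed diagrams into ladder diagrams with two polarisation vectors exchanged [5]. Writing $\gamma(Q)=\gamma(Q;-n_a,n_a)$, the reflected intensity per solid angle is

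$$\frac1{4\pi\mu_a}\Big[\big\langle e_be_b^\dagger,\ \gamma(0)\,e_ae_a^\dagger\big\rangle+\big\langle e_be_a^T,\ \big(\gamma(Q)-\gamma^{SS}\big)\,e_ae_b^T\big\rangle\Big]. \tag{2.7}$$

As in ref. [7], we take this description as our starting point. The cone at any incidence is thus known once $\Gamma(p,p')$ is known.

### 2.4. Decoupling of the azimuthal harmonics

For $p=i\omega$, set $(Q,\omega)=\kappa(\sin\theta,\cos\theta)$ and $\sigma=i\kappa$. Then

$$\sigma^2=p^2-Q^2,\qquad \sigma e^{\mp i\theta}=p\pm Q,\qquad b(p)\equiv\frac{p+Q}{p-Q}=e^{-2i\theta}. \tag{2.8}$$

Let $e^{-i\theta J}$ be the rotation by $\theta$ about the $y$-axis. It maps $\sigma n_z$ onto $pn_z+iQn_x$, so that

$$K(p)=e^{-i\theta J}K_\parallel(\sigma)\,e^{i\theta J},\qquad K_\parallel(\sigma)=Y^\dagger(1+\sigma n_z)^{-1}Y. \tag{2.9}$$

The generator $J$ has integer eigenvalues. Introduce the half-turn $U=e^{-i\pi J}$, the projector $N=(1-U)/2$ onto odd eigenvalues, and

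$$\Lambda=\tfrac12(J-N)+j_0 .$$

The integer $j_0$ is chosen so that the eigenvalues of $\Lambda$, which are integers, are non-negative. Eq. (2.9) becomes

$$K=b^{\Lambda}K_0\,b^{-\Lambda},\qquad K_0=e^{-i\theta N}K_\parallel\, e^{i\theta N}. \tag{2.10}$$

Now $n_z$ anticommutes with $U$, so that eq. (2.8) gives $e^{-i\theta N}\sigma n_ze^{i\theta N}=n_z(p+QU)$. Therefore

$$K_0(p)=Y^\dagger\,\frac{1-n_z(p+QU)}{1-\sigma^2n_z^2}\,Y. \tag{2.11}$$

The generator $J_z$ of rotations about the normal commutes with $n_z$ and anticommutes with $U$. Hence $K_0$ commutes with $J_z^2$. The operator $A_0=1-\Omega\mathbf K_0$ thus splits into independent SM operators, one for each pair $e^{\pm ik\varphi}$ of azimuthal harmonics. Each is of plane-parallel type, its kernel being a superposition of the real exponentials $e^{-p_\mu|\tau|}$, with

$$p_\mu=\sqrt{1+Q^2\mu^2}\,/\mu,\qquad 0<\mu<1 .$$

We denote by $R_0(p,p')$ the block-diagonal analogue of $R$ for $A_0$.

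It remains to relate $R$ to $R_0$. Let $B$ multiply Laplace transforms by $b^{-\Lambda}$. The function $1/b$ is bounded and analytic for ${\rm Re}\,p>0$. It has modulus 1 on the imaginary axis, and its only zero is a simple one at $p=Q$. Hence $B$ is an isometry of $L^2(\mathbb R_+;V)$. Its range is the orthogonal complement of the functions

$$f_i(\tau)=\tau^le^{-Q\tau}e,\qquad i=(e,l),\quad 0\le l<\Lambda_e,$$

where $e$ runs over an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\Lambda_e$.

Since $B$ preserves the half-line and commutes with $\Omega$, eq. (2.10) gives

$$A=B^\dagger A_0B. \tag{2.12}$$

We have $\|K_0\|=\|K\|$, so that ${\rm Re}\langle f,A_0f\rangle\ge(1-\vartheta)\|f\|^2$. It follows that $A_0$ and the finite matrix $M_{ij}=\langle f_i,A_0^{-1}f_j\rangle$ are both invertible. We claim that, for any function $g$,

$$BA^{-1}B^\dagger g=A_0^{-1}g-\sum_{i,j}A_0^{-1}f_i\,(M^{-1})_{ij}\,\langle f_j,A_0^{-1}g\rangle . \tag{2.13}$$

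Indeed, the right-hand side is orthogonal to every $f_i$, so it equals $BX$ for some $X$. Applying $B^\dagger A_0$ and using $B^\dagger f_i=0$, we get $AX=B^\dagger g$.

Finally, take $g=e^{-p'\tau}X$ with $X$ constant, for which $B^\dagger g=b(p')^{-\Lambda}g$. The Laplace transform of eq. (2.13) gives

$$\boxed{R(p,p')=b(p)^\Lambda\Big[R_0(p,p')-\sum_{i,j}R_0(p,i)\,(M^{-1})_{ij}\,R_0(j,p')\Big]b(p')^\Lambda} \tag{2.14}$$

An index $i=(e,l)$ in place of an argument means that $(-\partial)^l$ is applied to that argument at the value $Q$, and that the corresponding side of the matrix is contracted with $e$. In this notation $M_{ij}=R_0(i,j)$.

Eq. (2.14) holds for every phase matrix of the form (2.2), with or without absorption.

## 3. EXACT SOLUTION FOR DIPOLES IN THE ABSENCE OF INTERNAL REFLECTIONS

For dipole scatterers $V$ is the space of $3\times3$ matrices, and

$$Y_nX=\sqrt{3/2}\;\Pi_nX\Pi_n .$$

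On the scalar, antisymmetric and traceless symmetric parts of $X$, the eigenvalues of $Y^\dagger Y$ are $1$, $1/2$ and $7/10$. Those of $\Omega$ are denoted by $w_0$, $w_1$ and $w_2$. We assume $0<w_0,w_1,w_2\le1$.

Conservative Rayleigh scattering corresponds to $\Omega=1$, and absorption multiplies $\Omega$ by the albedo. Unequal eigenvalues describe depolarisation. For atoms with degenerate levels, the two terms of eq. (2.7) are to be evaluated with the ladder and the crossed eigenvalues of ref. [12], respectively. If one of these is not positive, eq. (2.14) still applies.

### 3.1. Preliminaries: kernels and $H$-functions

Write $[ij]=e_ie_j^T$. We use the following orthonormal basis of $V$, grouped into four sectors:

$$\begin{aligned}
{\rm I}:&\quad \frac{[xx]+[yy]}{\sqrt2},\quad [zz],\quad X_3=i\,\frac{[xz]+[zx]}{\sqrt2},\quad X_4=\frac{[xx]-[yy]}{\sqrt2};\\
{\rm II}:&\quad \frac{[yz]+[zy]}{\sqrt2},\quad i\,\frac{[xy]+[yx]}{\sqrt2};\\
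{\rm III}:&\quad \frac{[xy]-[yx]}{\sqrt2},\quad i\,\frac{[yz]-[zy]}{\sqrt2};\qquad\qquad
{\rm IV}:\quad\frac{[zx]-[xz]}{\sqrt2}.
\end{aligned}$$

From now on, transposition of operators on $V$ refers to this basis.

Since $Y_n$ is even in $n$, the symbol $W_0=\Omega^{-1}-K_\parallel$ depends only on $\sigma^2$. With $m_{2j}=\int_0^1\mu^{2j}d\mu/(1-\sigma^2\mu^2)$, define

$$\begin{aligned}
&\phi_1=w_1^{-1}-\tfrac34(m_0-m_2), &&\phi_2=\tfrac32(m_2-m_4), \qquad \phi_5=w_1^{-1}-\tfrac32m_2,\\
&\phi_3=w_2^{-1}-\tfrac34(m_0+m_2-2m_4), &&\phi_4=w_2^{-1}-\tfrac38(m_0+2m_2+m_4).
\end{aligned} \tag{3.1}$$

Averaging $\frac32\,{\rm tr}(X^\dagger\Pi_nX'\Pi_n)$ over the azimuth shows that $W_0$ is block diagonal:

$${\rm I}:\ \Phi\oplus\phi_3\oplus\phi_4,\qquad{\rm II}:\ \phi_3\oplus\phi_4,\qquad{\rm III}:\ \phi_5\oplus\phi_1,\qquad{\rm IV}:\ \phi_1. \tag{3.2}$$

The symmetric $2\times2$ block $\Phi$ acts on tensors $s([xx]+[yy])+t[zz]$. Its quadratic form is

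$$\frac{(2s+t)^2}{3w_0}+\frac{2(s-t)^2}{3w_2}-\frac32\int_0^1\frac{s^2+\big(s\mu^2+t(1-\mu^2)\big)^2}{1-\sigma^2\mu^2}\,d\mu. \tag{3.3}$$

We use a theorem of Gohberg and Krein [15]. Consider a constant matrix plus the transform of an integrable kernel, and suppose it is positive definite on the imaginary axis, infinity included. It then has a canonical Wiener-Hopf factorisation with mutually adjoint factors, which is unique once normalised at infinity. By eq. (2.5) this applies to $W_0$, and gives

$$W_0^{-1}=h(p)\,h(-p)^T,\qquad h(\infty)=\Omega^{1/2}. \tag{3.4}$$

Both $h$ and $h^{-1}$ are bounded and analytic for ${\rm Re}\,p>0$. By uniqueness, $h$ is real for real $p$ and has the block structure (3.2). Its scalar blocks are given by

$$h_n(p)=\exp\Big(-\frac p\pi\int_0^\infty\frac{\ln\phi_n\big(i\sqrt{\omega^2+Q^2}\big)}{p^2+\omega^2}\,d\omega\Big). \tag{3.5}$$

We use the same formula to define $h_2$, which grows like $p$ at infinity. For $\Omega=1$, the $h_n(p)$ are the functions $H_n(Q,-p)$ of ref. [7].

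The $2\times2$ block of $h$ is computed in section 3.3 for $\Omega=1$. In general it is an $H$-matrix of the kind already needed for non-conservative Rayleigh scattering at $Q=0$ [16].

### 3.2. Derivation of the matrix $H$-function

For a real vector $a$, set $P_a=aa^T/|a|^2$, so that $b^{\pm P_a}=1+(b^{\pm1}-1)P_a$.

The rotation in eq. (2.9) multiplies $e_\pm=(e_z\pm ie_x)/\sqrt2$ by $b^{\pm1/2}$ and leaves $e_y$ fixed. In sector I it therefore acts only on the two tensors

$$E_\pm=e_\pm e_\pm^T=\Big(-\tfrac1{2\sqrt2},\ \tfrac12,\ \pm\tfrac1{\sqrt2},\ -\tfrac1{2\sqrt2}\Big).$$

In sectors II and III its eigenvectors are $(1,\pm1)$, with eigenvalues $b^{\pm1/2}$. Scalar factors cancel in a conjugation. The full symbol is thus $W=\Omega^{-1}-K=DW_0D^{-1}$, with

$$D=b^{P_{E_+}}b^{-P_{E_-}}\ \ ({\rm I}),\qquad D=b^{P_{(1,1)}}\ \ ({\rm II,\,III}),\qquad D=1\ \ ({\rm IV}). \tag{3.6}$$

Since $b(-p)=1/b(p)$, each factor $b^{\pm P}$ obeys $b^{\pm P}(p)\,b^{\pm P}(-p)^T=1$. Hence

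$$W^{-1}=H(p)H(-p)^T$$

holds for $H=Dh$, and it still holds if $H$ is multiplied on the right by any such factors. We choose them so as to remove the singularity at $p=Q$, which is the only one in the right half-plane.

Let $Z(p)$ be real, analytic and invertible near $p=Q$, and let $e$ be a real vector. We use two rules.

- **(a)** If $a=Z(Q)^Te$, then $b^{P_e}Z\,b^{-P_a}$ is analytic and invertible at $Q$. The only block multiplied by $b$ is $P_eZ(1-P_a)$, which vanishes at $Q$, and the determinant is unchanged.
- **(b)** If $v=Z(Q)^{-1}e$, the same is true of $b^{-P_e}Z\,b^{P_v}$. The only block multiplied by $b$ is now $(1-P_e)ZP_v$, which also vanishes at $Q$.

In sectors II and III, one application of (a) suffices.

In sector I, define

$$a=h(Q)^TE_+,\qquad v=h(Q)^{-1}E_-,\qquad \zeta=2Q\,E_+^Th'(Q)\,v, \tag{3.7}$$

where the prime is the derivative in $p$ at fixed $Q$. Note that $a\cdot v=E_+\cdot E_-=0$.

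By (b), the matrix $Z=b^{-P_{E_-}}h\,b^{P_v}$ is regular at $Q$. Furthermore,

$$E_+^TZ(p)=E_+^Th(p)\Big(1+\frac{2Q}{p-Q}P_v\Big),$$

and $E_+^Th(p)v$ vanishes at $p=Q$. Therefore $Z(Q)^TE_+=a+\zeta v/|v|^2$. Rule (a) then removes the remaining pole. We obtain

$$\boxed{\begin{aligned}
{\rm I}:&\quad H=D\,h\;b^{P_v}\,b^{-P_u}, &&u=a+\zeta v/|v|^2,\\
{\rm II,\,III}:&\quad H=D\,h\;b^{-P_d}, &&d=h(Q)^T(1,1)^T,\\
{\rm IV}:&\quad H=h_1 .
\end{aligned}} \tag{3.8}$$

Both $H$ and $H^{-1}$ are bounded and analytic for ${\rm Re}\,p>0$. The solution of the SM equation is then

$$\Gamma(p,p')=\frac{H(p)H(p')^T}{p+p'}. \tag{3.9}$$

To check this, note that the right-hand side is the Laplace transform of an $L^2$ function on $\tau>0$. Moreover

$$W(p)\Gamma(p,p')-\frac1{p+p'}=\frac{\big(H(-p)^T\big)^{-1}H(p')^T-1}{p+p'}$$

has no pole at $p=-p'$, so it is the transform of a function supported on $\tau<0$. This is the SM equation, whose solution is unique.

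Eq. (3.9) can be expanded by means of the identity

$$b^{\pm P}(p)\,b^{\pm P}(p')=1\pm\frac{2Q(p+p')}{(p\mp Q)(p'\mp Q)}\,P .$$

This gives

$$\Gamma(p,p')=D(p)\,h(p)\Big[\frac1{p+p'}+2Q\,T(p,p')\Big]h(p')^TD(p'). \tag{3.10}$$

In sector IV we have $T=0$. In sectors II and III,

$$T=-\frac{P_d}{(p+Q)(p'+Q)}. \tag{3.11}$$

In sector I, set $f=v/(p-Q)$ and $g=a/(p+Q)$, and let $\tilde f,\tilde g$ be the same vectors evaluated at $p'$. We have $b^{P_v}u=(p+Q)(g+\zeta f/|v|^2)$ and $|u|^2=\Delta/|v|^2$, with $\Delta=|a|^2|v|^2+\zeta^2$. Hence

$$T=\frac1\Delta\Big[\,|a|^2f\tilde f^T-|v|^2g\tilde g^T-\zeta\big(f\tilde g^T+g\tilde f^T\big)\Big]. \tag{3.12}$$

The denominator $\Delta$ is strictly positive for every $Q>0$.

### 3.3. Conservative Rayleigh scattering

We now set $\Omega=1$. The quadratic form (3.3) is then equal to

$$\frac{2\sigma^2\phi_1\,s^2-\phi_2\,\big(s+(\sigma^2-1)t\big)^2}{\sigma^2-1}. \tag{3.13}$$

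This is seen by comparing the coefficients of $s^2$, $st$ and $t^2$, using $m_{2j}=1/(2j+1)+\sigma^2m_{2j+2}$. It is the diagonalisation which underlies Chandrasekhar's solution at $Q=0$ [2].

Define

$$r=\sqrt{1+Q^2},\qquad \lambda=\sqrt2\,(r+Q)\frac{h_2(r)}{h_1(r)},\qquad c=\frac{\lambda^2-1}{\lambda^2+1},\qquad q=\frac{2\lambda}{\lambda^2+1}. \tag{3.14}$$

At $Q=0$, $c$ and $q$ reduce to the constants of the same name in refs. [2, 7]. The matrix

$$C(p)=\begin{pmatrix}p+rc&rq\\ rq&p-rc\end{pmatrix}$$

obeys $C(-p)C(p)=r^2-p^2=1-\sigma^2$. From its two rows we form the row vectors

$$F(p)=\frac{h_1(p)}{\sqrt2\,(p+Q)}\,(p+rc,\ rq),\qquad G(p)=h_2(p)\,(rq,\ p-rc). \tag{3.15}$$

The $2\times2$ block of $h$ is then the map which sends a column $\xi$ to the tensor with

$$s=F\xi,\qquad t=\frac{(G-F)\,\xi}{\sigma^2-1}. \tag{3.16}$$

Three observations establish this.

- The choice (3.14) gives $F(r)=G(r)$, so that there is no pole at $p=r$.
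- The determinant of the block is $h_1h_2/(p+Q)$, which has no zero for ${\rm Re}\,p\ge0$. The block tends to the unit matrix at infinity.
- Insert eq. (3.16), taken at $p$ and at $-p$, into the bilinear form of eq. (3.13). Since $\phi_nh_n(p)h_n(-p)=1$ and $(p+Q)(Q-p)=-\sigma^2$, the result is $C(-p)C(p)/(1-\sigma^2)=1$. This is eq. (3.4).

We can now evaluate the three quantities (3.7). Write

$$k_n=h_n(Q),\qquad l_n=h_n'(Q)/h_n(Q).$$

On the first two components, $E_+^T$ measures $(t-s)/2$. By eq. (3.16),

$$t-s=\frac{(G-\sigma^2F)\,\xi}{\sigma^2-1},$$

which equals $-G(Q)\xi$ at $p=Q$. Therefore

$$a=\Big(-\frac{rqk_2}2,\ \ \frac{(rc-Q)k_2}2,\ \ \frac{k_3}{\sqrt2},\ \ -\frac{k_4}{2\sqrt2}\Big). \tag{3.17}$$

The tensor $E_-$ has $s=-1/4$ and $t=1/2$. The first two components of $v$ thus solve $F(Q)v=-1/4$ and $G(Q)v=-3/4$. Using $C(Q)^{-1}=C(-Q)$, we find

$$v=\Big(\frac{Q(Q-rc)}{\sqrt2\,k_1}-\frac{3rq}{4k_2},\ \ \frac{3(Q+rc)}{4k_2}-\frac{rqQ}{\sqrt2\,k_1},\ \ -\frac1{\sqrt2\,k_3},\ \ -\frac1{2\sqrt2\,k_4}\Big). \tag{3.18}$$

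Finally, the derivative of $(G-\sigma^2F)/(\sigma^2-1)$ at $p=Q$ is $-G'+2Q(F-G)$, where $G'=l_2G+(0,k_2)$. Adding the third and fourth components gives $\zeta=Q\big(\frac34l_2-k_2v_2+Q-l_3+\frac14l_4\big)$, that is,

$$\zeta=\frac Q4\Big(3l_2-4l_3+l_4+Q-3rc+2\sqrt2\,rqQ\,\frac{k_2}{k_1}\Big). \tag{3.19}$$

### 3.4. Derivation of $\gamma_{11}(Q)$, $\gamma_{12}(Q)$ and $\gamma_{22}(Q)$

At normal incidence $p=p'=1$. The three functions of ref. [7] are the matrix elements of $\frac32\Gamma(1,1)$ between $[xx]$ (index 1) and $[yy]$ (index 2). Eq. (3.6) gives

$$D[yy]=[yy],\qquad D[xx]=\frac{p^2[xx]-Q^2[zz]-\sqrt2\,pQ\,X_3}{\sigma^2}.$$

We apply $h(1)^T$ to these tensors, noting that $\sigma^2-1=-Q^2$ at $p=1$. With $\eta_n=h_n(1)$, the results for $[xx]$ and $[yy]$ are, respectively,

$$\begin{aligned}
u_1&=\frac1{1-Q^2}\Big(rq\,\eta_2,\ \ (1-rc)\,\eta_2,\ \ -\sqrt2\,Q\,\eta_3,\ \ \frac{\eta_4}{\sqrt2}\Big),\\
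u_2&=\Big(\frac{(1+rc)\,\eta_1}{\sqrt2\,(1+Q)},\ \ \frac{rq\,\eta_1}{\sqrt2\,(1+Q)},\ \ 0,\ \ -\frac{\eta_4}{\sqrt2}\Big).
\end{aligned} \tag{3.20}$$

Set $f_i=u_i\cdot v/(1-Q)$ and $g_i=u_i\cdot a/(1+Q)$. Eqs. (3.10) and (3.12) then give, for $i,j=1,2$,

$$\boxed{\gamma_{ij}(Q)=\frac34\,u_i\cdot u_j+3Q\;\frac{|a|^2f_if_j-|v|^2g_ig_j-\zeta\,(f_ig_j+g_if_j)}{|a|^2|v|^2+\zeta^2}} \tag{3.21}$$

The apparent singularity at $Q=1$ is removable, because $H(p)$ is analytic at $p=Q$.

### 3.5. Summary of results

For dipole scatterers, the cone at any incidence and in any polarisation channel is given by eqs. (2.6), (2.7) and (3.10)–(3.12). For conservative Rayleigh scattering, eqs. (3.14)–(3.19) express every ingredient through the five scalar integrals (3.5), and no equation is left to solve. At normal incidence, eq. (3.21) replaces the $9\times9$ system (3.74) of ref. [7].

The known special cases provide checks.

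**The two functions known explicitly.** Sector II gives

$$\gamma_{33}(Q)=-\frac3{4(1-Q)^2}\Big[Q^2\eta_3^2+\eta_4^2-\frac{4Q\,(Q\eta_3k_3+\eta_4k_4)^2}{(1+Q)^2(k_3^2+k_4^2)}\Big],$$

with the sign convention of ref. [7]. Sector III gives $\gamma_{44}$, by the replacement $(3,4)\to(1,5)$ of the indices. Expanding the square reproduces eqs. (3.62), (3.63), (3.66) and (3.67) of that reference.

**The top of the cone.** At $Q=0$ we have $|a|^2=10/3$ and $|v|^2=3/10$. The vectors $v$ and $3a/10$ then differ only in their third component, which vanishes in $u_1$ and $u_2$. The second term of eq. (3.21) is therefore $O(Q^2)$.

Eq. (3.14) gives $c=c_0+q_0^2Q+O(Q^2)$, where $c_0$ and $q_0$ are the values at $Q=0$. Hence, with the $\eta_n$ taken at $Q=0$,

$$\gamma_{ij}(Q)=\frac34(1+c_0)\,\eta_1^2\pm\frac38\,\eta_4^2-\frac34(1+c_0)^2\eta_1^2\,Q+O(Q^2).$$

The upper sign holds for $i=j$. This reproduces the heights (3.39) and the slope (2.58), (3.31) of ref. [7].

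## 4. ARBITRARY INDEX MISMATCH

We return to general dipole scatterers, and let $m$ be the ratio of the inner to the outer optical index.

### 4.1. Expansion in the number of internal reflections

Internal reflection sends light back into the medium along all directions, so that the solution at arbitrary incidence is needed here.

We equip incoming and outgoing intensities with the flux norm, $\|I\|^2=\int\mu\,{\rm tr}(I^\dagger I)\,dn/4\pi$, where $\mu=|n_z|$. The reflection operator of the index-matched half-space is

$$(SI)(n)=\frac1\mu\int\frac{dn'}{4\pi}\,\gamma(Q;n,n')\,I(n').$$

The boundary maps an outgoing intensity along $n$ to an incoming one along the mirror direction $\bar n$. It does so through $\mathcal R_nI=j_nI\,j_n^\dagger$, where $j_n$ is the Fresnel Jones matrix. In particular $\|\mathcal R\|\le1$.

As in the adding method [17], the outgoing intensity obeys $I_{\rm out}=S(I_a+\mathcal RI_{\rm out})$. Iterating this relation and using eq. (3.9), we find that $\Gamma$ is replaced by

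$$\Gamma_m(p,p')=H(p)\Big[\frac1{p+p'}+\sum_{j\ge1}\int\prod_{i=1}^j\frac{dn_i}{4\pi\mu_i}\;\frac{\mathcal N(n_1)\cdots\mathcal N(n_j)}{(p+p_{n_1})(p_{n_1}+p_{n_2})\cdots(p_{n_j}+p')}\Big]H(p')^T. \tag{4.1}$$

The integrals run over outgoing directions, and

$$\mathcal N(n)=H(p_n)^T\,Y_{\bar n}^\dagger\,\mathcal R_n\,Y_n\,H(p_n).$$

Intensities outside the sample follow by attaching the Fresnel transmission factors, as in ref. [7].

We now show that the series converges geometrically, with a ratio independent of $m$.

Since $H$ is bounded, eq. (3.9) gives $\|\gamma\|\le{\rm const}\cdot\mu\mu'/(\mu+\mu')$. The squared Hilbert-Schmidt norm of $S$ is thus at most a constant times $\iint\mu\mu'(\mu+\mu')^{-2}d\mu\,d\mu'$, which is finite. So $S$ is compact and attains its norm.

Next, take the scalar product of eq. (2.1) with $I$ and integrate over depth:

$$\|I_{\rm in}\|^2-\|SI_{\rm in}\|^2=2\int_0^\infty\langle I,(1-\mathcal P)I\rangle\,d\tau .$$

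The non-zero eigenvalues of $\mathcal P$ are $w_0$, $w_1/2$ and $7w_2/10$. The right-hand side is therefore non-negative. It can vanish only if $\mathcal PI=I$, which forces $I=f(\tau)\Pi_n$. Eq. (2.1) then reads $n_zf'+iQn_xf=0$ for almost all $n$, whence $f=0$. We conclude that

$$\rho(Q)=\|S\|<1\qquad(Q>0). \tag{4.2}$$

The $j$-th term of eq. (4.1) is a matrix element of $\mathcal R(S\mathcal R)^{j-1}$ between bounded functions of direction. It is thus bounded by a constant times $\rho(Q)^{j-1}$, uniformly in $m$.

### 4.2. Small index mismatch regime

Set $\delta=|1-m^{-2}|\approx2|m-1|$ and $\chi=(\mu^2-1+m^{-2})^{1/2}$. The two Fresnel amplitudes are

$$\frac{\mu-\chi}{\mu+\chi}\qquad\text{and}\qquad\frac{\mu-m^2\chi}{\mu+m^2\chi}.$$

For $m$ close to 1, the norm $\mathcal R(\mu)=\|\mathcal R_n\|$ is therefore at most a constant times $\min(1,\delta^2/\mu^4)$. It follows that $\int\mu\mathcal R\,d\mu=O(\delta)$ and $\int\mathcal R\,d\mu=O(\delta^{1/2})$.

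The estimate of $\gamma$ used above then shows that $\mathcal R(\mu)^{1/2}S\,\mathcal R(\mu)^{1/2}$ has Hilbert-Schmidt norm $O(\delta^{1/2})$. The terms $j\ge2$ of eq. (4.1) thus sum to $O(\delta^{3/2})$.

In the term $j=1$ we set $\mu=\delta^{1/2}x$ and apply dominated convergence. As $\delta\to0$, we have $H(p_n)\to\Omega^{1/2}$ and $\mu p_n\to1+iQ\cos\varphi$. The Jones matrix tends to

$$\frac{x-\sqrt{x^2\mp1}}{x+\sqrt{x^2\mp1}}\;\Pi_\varphi .$$

Here $\Pi_\varphi$ is the transverse projector for the grazing direction of azimuth $\varphi$, and the upper sign holds for $m>1$. The squared modulus of the scalar prefactor, integrated with the measure $2x\,dx$, gives $7/6$ for $m>1$ and $1/6$ for $m<1$. At fixed $Q>0$ we thus obtain

$$\Gamma_m(p,p')=\Gamma(p,p')+C_\pm|m-1|\;H(p)\,\Omega^{1/2}\,\mathcal B\,\Omega^{1/2}H(p')^T+o(|m-1|), \tag{4.3}$$

where

$$\mathcal BX=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{\Pi_\varphi X\Pi_\varphi}{(1+iQ\cos\varphi)^2},\qquad C_+=\frac78\ \ (m>1),\qquad C_-=\frac18\ \ (m<1).$$

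The first correction to $\Gamma$ is not analytic at $m=1$. It is seven times larger on the side where total internal reflection occurs.

## 5. DISCUSSION

A transverse modulation enters the SM equation through a rotation of its kernel, and this rotation is a power of the single factor $(p+Q)/(p-Q)$. The half-space problem therefore differs from a set of decoupled plane-parallel problems only by finitely many conditions at $p=Q$.

For dipoles, these conditions are met by at most two rank-one factors in each sector. For conservative Rayleigh scattering, the nine unknown constants of ref. [7] are replaced by the two explicit vectors (3.17), (3.18) and the number (3.19). These do not depend on the direction of incidence. In particular, the polarisation opposition effect [8], which is proportional to $\gamma_{11}(Q)-\gamma_{22}(Q)$, now has a closed-form profile. Since $\gamma(Q;n,n')$ is known for all pairs of directions, the solution also gives the transverse Fourier transform of the response to a pencil beam, which was studied numerically in ref. [10].

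The results are not all explicit to the same degree.

- With absorption or depolarisation, one $2\times2$ $H$-matrix remains as a special function, as it already does at $Q=0$.
- For a general phase matrix, eq. (2.14) removes the coupling between azimuthal harmonics, but the decoupled plane-parallel problems still have to be solved.
- For a finite index mismatch, eq. (4.1) is a convergent series rather than a finite formula. Its convergence is expected to be slow for small $Q$ and a large mismatch, which is the regime covered by the asymptotic analysis of ref. [7].

## REFERENCES

[1] Y. Kuga and A. Ishimaru, J. Opt. Soc. Am. A **1**, 831 (1984); M.P. van Albada and A. Lagendijk, Phys. Rev. Lett. **55**, 2692 (1985); P.E. Wolf and G. Maret, Phys. Rev. Lett. **55**, 2696 (1985).

[2] S. Chandrasekhar, *Radiative Transfer* (Dover, New York, 1960).

[3] E.E. Gorodnichev, S.L. Dudarev, and D.B. Rogozkin, Phys. Lett. A **144**, 48 (1990); Th.M. Nieuwenhuizen and J.M. Luck, Phys. Rev. E **48**, 569 (1993).

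[4] V.D. Ozrin, Phys. Lett. A **162**, 341 (1992); V.L. Kuzmin and V.P. Romanov, Europhys. Lett. **59**, 206 (2002).

[5] M.I. Mishchenko, Phys. Rev. B **44**, 12597 (1991); J. Opt. Soc. Am. A **9**, 978 (1992).

[6] V.D. Ozrin, Waves in Random Media **2**, 141 (1992).

[7] E. Amic, J.M. Luck, and Th.M. Nieuwenhuizen, J. Phys. I (France) **7**, 445 (1997); arXiv:cond-mat/9611175.

[8] M.I. Mishchenko, J.M. Luck, and Th.M. Nieuwenhuizen, J. Opt. Soc. Am. A **17**, 888 (2000).

[9] A.J. Brown, *Circular polarization and coherent backscattering*, arXiv:1707.08444.

[10] D.W. Mueller and A.L. Crosbie, *Three-dimensional vector radiative transfer in a semi-infinite, Rayleigh scattering medium exposed to spatially varying polarized radiation: generalized reflection matrix*, J. Quant. Spectrosc. Radiat. Transfer, and its sequel on a polarised laser beam.

[11] V.P. Tishkovets and M.I. Mishchenko, J. Quant. Spectrosc. Radiat. Transfer **110**, 139 (2009).

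[12] C.A. Müller and C. Miniatura, J. Phys. A **35**, 10163 (2002); arXiv:quant-ph/0304048.

[13] G. Panasyuk, J.C. Schotland, and V.A. Markel, arXiv:math-ph/0505054; M. Machida, arXiv:1304.1941 and arXiv:2203.12327.

[14] V.P. Potapov, Amer. Math. Soc. Transl. (2) **15**, 131 (1960); A.V. Kisil, I.D. Abrahams, G. Mishuris, and S.V. Rogosin, Proc. R. Soc. A **477**, 20210533 (2021).

[15] I.C. Gohberg and M.G. Krein, Amer. Math. Soc. Transl. (2) **14**, 217 (1960).

[16] C.E. Siewert and E.E. Burniston, Astrophys. J. **174**, 629 (1972); C.E. Siewert, C.T. Kelley, and R.D.M. Garcia, J. Math. Anal. Appl. **84**, 509 (1981).

[17] H.C. van de Hulst, *Multiple Light Scattering* (Academic, New York, 1980).
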